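\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\TP}{\mathbb{TP}}
\DeclareMathOperator{\comb}{comb}
\DeclareMathOperator{\inv}{inv}

\title[Shelling tropically collinear points by sorting]{The space of tropically collinear points can be shelled by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markwig and Yu triangulated the space $T_{d,n}$ of $n$ points on a tropical line in $\TP^{d-1}$ by bicolored trees, proved that this triangulation is shellable, and determined the homotopy type of the link of the origin. We give a short and elementary proof of their theorem. If the branches at each node of a bicolored tree are sorted by color and then attached one at a time, the resulting binary tree is again bicolored. This one observation yields a shelling. The number of spheres is then read off from the Euler characteristic by a sign-reversing involution.
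\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d,n\geq 2$, and write $\TP^{d-1}=\RR^d/\RR(1,\dots,1)$ for tropical projective space. By a \emph{tropical line} we mean a tree embedded in $\TP^{d-1}$ as a rational polyhedral complex, with exactly $d$ rays, of directions $e_1,\dots,e_d$, which is \emph{balanced}: at every vertex the primitive integer directions of the outgoing edges add up to zero. The $n$-tuples of points that lie on a common tropical line form the space $T_{d,n}$ of \emph{tropically collinear} configurations.

We record a configuration as the columns of a $d\times n$ matrix. Changing the representatives of the points, or translating all of them at once, adds an element of the linear space $L$ of matrices of the form $(a_i+b_j)_{i,j}$. Let $T_{d,n}'$ be the image of $T_{d,n}$ in $\RR^{d\times n}/L$, and let $T_{d,n}''$ be its intersection with the unit sphere. (For $d=1$ or $n=1$ this intersection would be empty.)

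Develin \cite{Dev05} described $T_{d,n}$ in terms of trees, conjectured that it is shellable, and settled the case $d=3$. Markwig and Yu \cite{MY09} proved shellability in general, for a triangulation by bicolored trees which they obtained from moduli spaces of tropical curves and Develin's canonical line. They restrict the recursively defined shelling of the complex of all trees due to Trappmann and Ziegler \cite{TZ98}. The required exchanges of subtrees have to be chosen case by case, according to the shape and the colors of the tree. A second case analysis, which builds on \cite{TZ98}, finds the facets that contribute to homology.

We keep the triangulation of \cite{MY09} but shell it in a different order, for which neither case analysis is needed. In Section 2 we derive the triangulation directly from the balancing condition. In Section 3 we refine every tree to a binary tree by sorting, an operation we call \emph{combing}. Combing supplies all the exchanges, and the colors enter the shelling only in checking that it preserves bicolored trees (lemma \ref{lem-closed}). In Section 4 we count the spheres without looking at the shelling order. The only result we quote is the standard fact that a shellable complex is homotopy equivalent to a wedge of spheres. Altogether we obtain a new proof of the following statement.

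\begin{theorem}[Markwig and Yu]\label{thm-main}
Triangulated by bicolored trees, $T_{d,n}''$ is a shellable simplicial complex, homotopy equivalent to a wedge of spheres of dimension $n+d-4$. There are as many spheres as there are pairs of ordered partitions, one of an $(n-1)$-set and one of a $(d-1)$-set, with equally many non-empty parts, namely
\[
\sum_{k=1}^{\min(n-1,d-1)}(k!)^2\,S(n-1,k)\,S(d-1,k).
\]
Here $S(m,k)=\frac1{k!}\sum_{i=1}^k(-1)^{k-i}\binom ki i^m$ denotes a Stirling number of the second kind.
\end{theorem}

It is the combination of proposition \ref{prop-fan} with theorems \ref{thm-shell} and \ref{thm-hom}.

Several of our tools are borrowed. Verifying a shelling by showing that each face lies in a unique locally minimal facet is the principle behind Bj\"orner's lexicographic shellings \cite{Bj80} and Kalai's good orientations \cite{Kal88}. Combs, and drawing a binary tree with smallest labels to the left, are familiar from the homology of the partition lattice; see \cite{Wa98}. What we add is a sorting rule adapted to the two colors, and the direct count of Section 4.

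We know of no earlier proof of theorem \ref{thm-main} besides that of \cite{MY09}. Hacking \cite{Hac08} showed by algebraic geometry that the rational homology is concentrated in the top degree. Cai, Lee and Yu \cite{CLY24} shell the analogous space of symmetric matrices by inserting leaves. More recently, nested set complexes of matroids, among them the complex of all trees, were shown to be shellable \cite{BDNPP26} and vertex decomposable \cite{CFL26}. Local comparisons of facets and descents of nested sets, which are related to the ascents used below, appear in these two papers. Neither property passes to induced subcomplexes in general, and we do not use these results.

\section{The space $T_{d,n}'$ as a complex of trees}

\subsection{The complex $\Delta_{d,n}$ of bicolored trees}

Put $N=d+n$ and $[N]=\{1,\dots,N\}$. The labels $1,\dots,d$ are \emph{blue} and index the rows of our matrices. The labels $d+1,\dots,N$ are \emph{red} and index the columns. A non-empty set of labels is called blue or red if all its elements are, and \emph{mixed} otherwise. Note that the minimum of a mixed set is blue.

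A \emph{cluster} is a proper subset of $[N-1]$ with at least two elements. A \emph{tree} is a set $\sigma$ of clusters, possibly empty, any two of which are nested or disjoint. Its \emph{inner nodes} are its clusters and the set $[N-1]$, and its \emph{nodes} are these together with the singletons in $[N-1]$. The \emph{children} of an inner node $P$ are the maximal nodes properly contained in $P$. There are at least two of them, and they partition $P$. The tree is \emph{binary} if there are always exactly two. A binary tree has $N-2$ inner nodes, hence $N-3$ clusters.

\begin{definition}
A cluster $A$ is \emph{bicolored} if both $A$ and $[N]\setminus A$ are mixed. We write $\Delta_{d,n}$ for the simplicial complex of trees all of whose clusters are bicolored.
\end{definition}

This is the complex of compatible bicolored splits of \cite{MY09}, with each split represented by its side that avoids $N$.

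\subsection{The fan structure of $T_{d,n}'$}

For $A\subseteq[N-1]$ let $e_A$ be the sum of the $e_i$ over the blue $i\in A$. As in \cite{MY09}, let $M_A$ be the matrix whose column $j$ is $e_A$ for $j\in A$ and zero for $j\notin A$. We consider the matrices
\begin{equation}\label{eq-matrix}
M=\sum_{A\in\sigma}\ell_AM_A,\qquad \sigma\in\Delta_{d,n},\quad \ell_A>0.
\end{equation}

\begin{lemma}\label{lem-image}
The classes modulo $L$ of the matrices \eqref{eq-matrix} are exactly the points of $T_{d,n}'$.
\end{lemma}

\begin{proof}
Let $p_{d+1},\dots,p_N$ lie on a tropical line. Translate so that $p_N=0$, and subdivide so that every $p_j$ is a vertex. Give the ray of direction $e_i$ the label $i$. To a bounded edge associate the set $A$ of labels of the rays and points beyond it, as seen from $p_N$. These sets are pairwise nested or disjoint. Summing the balancing condition over the vertices beyond the edge shows that its primitive direction away from $p_N$ is $e_A$. Since $p_j$ is the sum of the edge vectors on the path from $p_N$ to $p_j$, the configuration is a positive combination of the matrices $M_A$. Each $A$ contains some but not all blue labels, because $e_A\neq0$ in $\TP^{d-1}$, and it avoids the red label $N$. So either $A$ is a bicolored cluster, or $A$ is blue and $M_A=0$. This gives \eqref{eq-matrix}.

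Conversely, given \eqref{eq-matrix}, place each inner node $P$ of $\sigma$ at the point $\sum_{A\in\sigma,\,A\supseteq P}\ell_Ae_A$. Join each cluster $A$ to its parent by a segment, and for each blue $i$ attach a ray of direction $e_i$ at the parent of $\{i\}$. The segment leading to $A$ has the non-zero primitive direction $e_A$. Balancing at $P$ holds because $e_P$ is the sum of the $e_C$ over the children $C$ of $P$, and $e_{[N-1]}=0$ in $\TP^{d-1}$. Every segment has rays on both sides, so any two points of the abstract tree lie on the path between the ends of two rays $i\neq k$. The function $x_i-x_k$ is strictly monotone along this path. Hence the tree is embedded, and it is a tropical line. It contains the columns of $M$: column $j<N$ is the position of the parent of $\{j\}$, and column $N$ is that of $[N-1]$.
\end{proof}

To recover the tree from the matrix we peel off blocks, in the spirit of \cite[lemma 6.2]{DSS05}.

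\begin{lemma}\label{lem-unique}
The class of the matrix \eqref{eq-matrix} modulo $L$ determines $\sigma$ and the numbers $\ell_A$.
\end{lemma}

\begin{proof}
Column $N$ of $M$ is zero. Every column has minimum zero, since the clusters containing a given red label form a chain and therefore all miss some common blue label. A class modulo $L$ has only one representative with these two properties, so $M$ itself is determined.

If $M=0$ then $\sigma=\emptyset$. Otherwise, join a blue $i$ to a red $j$ whenever $M_{ij}>0$. The connected components of this graph with more than one vertex are the maximal clusters of $\sigma$. Let $A$ be one of them. As $A$ is mixed and has at least two children, some blue $i\in A$ and some red $j\in A$ lie in different children, and then $M_{ij}=\ell_A$. Thus $\ell_A$ is the least entry of $M$ with row and column in $A$. Subtract $\ell_AM_A$ and repeat.
\end{proof}

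By lemma \ref{lem-unique}, the matrices $M_A$ with $A\in\sigma$ are linearly independent modulo $L$, and different trees $\sigma\in\Delta_{d,n}$ span cones with disjoint relative interiors. With lemma \ref{lem-image} this gives the triangulation of \cite{MY09}.

\begin{proposition}\label{prop-fan}
The cones spanned by $\{M_A: A\in\sigma\}$, for $\sigma\in\Delta_{d,n}$, form a simplicial fan with support $T_{d,n}'$. In particular $\Delta_{d,n}$ triangulates $T_{d,n}''$. \qed
\end{proposition}

\section{Shelling of $T_{d,n}'$}

\begin{definition}
A total order on the facets of a pure simplicial complex is a \emph{shelling} if, whenever $T'<T$, there is a vertex $A\in T\setminus T'$ such that $T\setminus\{A\}$ lies in a facet earlier than $T$.
\end{definition}

Fix any total order $\prec$ on the non-empty sets of labels in which
\[
\text{red sets}\ \prec\ \text{mixed sets}\ \prec\ \text{blue sets}.
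\]
We always list the children of an inner node $P$ as $C_0,C_1,\dots,C_k$, where
\[
\min P\in C_0\qquad\text{and}\qquad C_1\prec\dots\prec C_k .
\]

\begin{definition}
The \emph{combing} of a tree $\sigma$ is the binary tree $\comb(\sigma)\supseteq\sigma$ obtained by adding, at every inner node, the clusters $C_0\cup\dots\cup C_t$ for $0<t<k$. In bracket notation,
\[
(C_0\,C_1\,C_2\cdots C_k)\quad\longmapsto\quad(\cdots((C_0\,C_1)\,C_2)\cdots C_k).
\]
\end{definition}

\begin{lemma}\label{lem-closed}
If $\sigma\in\Delta_{d,n}$, then $\comb(\sigma)\in\Delta_{d,n}$.
\end{lemma}

\begin{proof}
Let $A=C_0\cup\dots\cup C_t$ be added at $P$. The sets $P$ and $[N]\setminus C_0$ are mixed, since $\sigma\in\Delta_{d,n}$ and $d,n\geq2$. So $A$ contains the blue label $\min P$, while $[N]\setminus A$ contains the red label $N$. If $A$ were blue, then $C_t$ would be blue, hence also $C_{t+1},\dots,C_k$, hence also $P$. If $[N]\setminus A$ were red, then $C_{t+1}$ would be red, hence also $C_1,\dots,C_t$, hence also $[N]\setminus C_0$. Therefore $A$ is bicolored.
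\end{proof}

In particular the facets of $\Delta_{d,n}$ are its binary trees, and $\Delta_{d,n}$ is pure of dimension $N-4$.

In a binary tree $T$ we call $C_0$ the \emph{left} and $C_1$ the \emph{right} child of a node. For each label $i$, the inner nodes with minimum $i$ form a chain. Reading their right children from the smallest node to the largest gives a word $w_i$ whose letters are sets. Let $\inv(T)$ be the total number of inversions of the words $w_i$ with respect to $\prec$. The \emph{weight} of $T$ is the pair
\[
\Bigl(\,\sum_{A\in T}\min A,\ \ \inv(T)\Bigr),
\]
and weights are compared lexicographically. A cluster $A\in T$ is an \emph{ascent} if it is a left child and its own right child precedes its sibling in the order $\prec$.

\begin{lemma}\label{lem-sort}
Let $T$ be a binary tree.
\begin{enumerate}
\item[(a)] If $A\in T$ is not an ascent, then $\comb(T\setminus\{A\})$ has smaller weight than $T$.
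\item[(b)] If $\sigma\subseteq T$ and all clusters in $T\setminus\sigma$ are ascents, then $T=\comb(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $T\setminus\{A\}$ the former parent $P$ of $A$ has three children $C_0,C_1,C_2$, and combing replaces $A$ by $C_0\cup C_1$. As $A$ is not an ascent, it equals $C_1\cup C_2$ or $C_0\cup C_2$. Replacing $C_1\cup C_2$ lowers the sum of the minima. Replacing $C_0\cup C_2$ keeps this sum, and its only effect on the words is to turn the adjacent letters $C_2,C_1$ of $w_{\min P}$ into $C_1,C_2$. This removes one inversion.

(b) Ascents are left children, so every right child in $T$ is a node of $\sigma$. Start at an inner node $P$ of $\sigma$ and follow left children in $T$ until the next node of $\sigma$ is reached. That node contains $\min P$, and together with the right children met on the way it makes up the children of $P$ in $\sigma$. The intermediate nodes are ascents, so these right children increase from bottom to top. Hence $T$ contains the clusters which combing adds at $P$. Thus $T\supseteq\comb(\sigma)$, and equality holds because both trees are binary.
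\end{proof}

\begin{theorem}[Shelling by weight]\label{thm-shell}
Every ordering of the facets of $\Delta_{d,n}$ by weakly increasing weight is a shelling.
\end{theorem}

\begin{proof}
By lemmas \ref{lem-closed} and \ref{lem-sort}(a), removing a non-ascent from a facet leaves a face of an earlier facet. Let $T'<T$ be facets, put $\sigma=T\cap T'$, and let $F$ be the first facet containing $\sigma$. Then $F\setminus\sigma$ consists of ascents of $F$, so $F=\comb(\sigma)$ by lemma \ref{lem-sort}(b). Since $F\leq T'<T$, we have $T\neq\comb(\sigma)$. By lemma \ref{lem-sort}(b) again, some $A\in T\setminus\sigma=T\setminus T'$ is not an ascent of $T$, and so $T\setminus\{A\}$ lies in an earlier facet.
\end{proof}

\begin{example}
Let $d=2$, $n=3$ and $\{3\}\prec\{4\}$. Then $\Delta_{2,3}$ is a hexagon, and its facets and their weights are
\[
\begin{array}{cccccc}
\{13,134\}&\{14,134\}&\{13,24\}&\{14,23\}&\{23,234\}&\{24,234\}\\
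(2,0)&(2,1)&(3,0)&(3,0)&(4,0)&(4,1).
\end{array}
\]
\end{example}

The proof applies verbatim to every complex of trees that is closed under combing. For the complex of all trees it gives the shellability theorem of \cite{TZ98}.

\section{Homology of $T_{d,n}''$}

A pure shellable complex of dimension $D$ is homotopy equivalent to a wedge of $D$-spheres \cite[theorem 4.1]{BW96}. So $T_{d,n}''$ is homotopy equivalent to a wedge of $h$ spheres of dimension $N-4$. Comparing reduced Euler characteristics gives
\begin{equation}\label{eq-euler}
h=\sum_{\sigma\in\Delta_{d,n}}(-1)^{N-3-|\sigma|},
\end{equation}
where the empty tree is included.

\begin{theorem}[Number of spheres]\label{thm-hom}
The number $h$ counts the ordered partitions of $\{2,\dots,N-1\}$ whose parts are alternately red and blue, the first being red and the last blue. Consequently
\[
h=\sum_{k=1}^{\min(n-1,d-1)}(k!)^2\,S(n-1,k)\,S(d-1,k).
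\]
\end{theorem}

\begin{proof}
The nodes of $\sigma\in\Delta_{d,n}$ that contain the label $1$ form a chain
\[
\{1\}=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_r=[N-1].
\]
The \emph{blocks} $B_t=P_t\setminus P_{t-1}$ form an ordered partition of $\{2,\dots,N-1\}$, and each cluster of $\sigma$ outside the chain lies within one block. Hence a block and a cluster of $\sigma$ are always nested or disjoint. Moreover a mixed block is a bicolored cluster, as its complement contains $1$ and $N$. If $\sigma$ has a mixed block, take the first one, and remove it from $\sigma$ if it is present or add it if it is absent. The blocks do not change, so this is a sign-reversing involution, and these trees cancel in \eqref{eq-euler}.

In a remaining tree every block is red or blue, so no block contains a bicolored cluster, and $\sigma=\{P_1,\dots,P_{r-1}\}$. Here $r\geq2$, because $\{2,\dots,N-1\}$ is mixed. Such a chain is bicolored exactly when $B_1$ is red and $B_r$ is blue. Therefore $h$ is the sum of
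\[
(-1)^{N-2-r}=\prod_{t=1}^r(-1)^{|B_t|-1}
\]
over the ordered partitions of $\{2,\dots,N-1\}$ into red and blue blocks that begin with red and end with blue.

Merging consecutive blocks of equal color produces an alternating partition as in the statement. The preimages of an alternating partition are obtained by choosing an ordered partition of each of its parts independently. A part of size $m$ thus contributes the factor
\[
\sum_{j=1}^m(-1)^{m-j}\,j!\,S(m,j)=1,
\]
which is the identity $x^m=\sum_jS(m,j)\,x(x-1)\cdots(x-j+1)$ at $x=-1$. So each alternating partition contributes $1$ to $h$.

Finally, an alternating partition with $2k$ parts is a pair of ordered partitions into $k$ parts, one of the $n-1$ red labels other than $N$ and one of the $d-1$ blue labels other than $1$. There are $k!\,S(n-1,k)\cdot k!\,S(d-1,k)$ such pairs.
\end{proof}

For $(d,n)=(3,n)$, $(4,4)$ and $(4,5)$ the sum evaluates to $2^n-3$, $73$ and $301$, the ranks found by Develin \cite{Dev05}.

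\end{document}
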